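\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\FMMM}{\mathsf{FMMM}}

\begin{document}

\title[Volume growth and functional inequalities]{Volume Growth and the Threshold for Functional Inequalities on Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

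\begin{abstract}
Li and Zhao gave curvature conditions under which the Hardy inequality, the uncertainty principle and the Caffarelli--Kohn--Nirenberg inequality fail on a Finsler manifold, and found a threshold for the last of these on Berwald's metric space. We show that on every forward complete Finsler manifold each of these inequalities forces a weighted volume to be reverse doubling. This gives the exact range of failure, and the optimal upper bound for the best constant, under the Li--Zhao hypotheses. Reverse doubling is also sufficient if $\Ric_0\ge0$ and the distance to the base point is at most a multiple of the distance from it. This class contains Berwald's and the Funk metric spaces, and projectively flat Cartan--Hadamard manifolds with any prescribed threshold in $[2,+\infty]$. Finally, for $1<p<\infty$, the Sobolev space $W^{1,p}_0$ is a vector space if and only if the reversibility is finite.
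\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian Cartan--Hadamard manifold, the Hardy inequality, the uncertainty principle and the Caffarelli--Kohn--Nirenberg (CKN) inequality hold with their Euclidean constants. An asymmetric Finsler metric can destroy all three. The basic examples are the Funk metric and Berwald's metric on the Euclidean unit ball $\mathbb B^n$,
\[
\mathsf F(x,y)=\frac{Z+\langle x,y\rangle}{1-|x|^2},\qquad
\B(x,y)=\frac{\mathsf F^2(x,y)}{Z},\qquad
Z:=\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}.
\]
Both are forward complete, projectively flat and of infinite reversibility. Their flag curvatures are $-1/4$ and $0$.

Throughout, a \emph{Finsler metric measure manifold} ($\FMMM$) is a connected, forward complete Finsler manifold $(M,F)$ of dimension $n\ge2$ with a smooth positive measure $\m$. We fix $o\in M$ and write $r:=d_F(o,\cdot)$, $B_R:=\{r<R\}$ and $p':=p/(p-1)$. The three inequalities concern the constant
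\begin{equation}\label{Q}
\Q(p,m,s):=\inf_{f\in C_0^\infty(M)\setminus\{0\}}
\frac{\big(\int_M F^{*p}(\dd f)\dm\big)^{1/p}\big(\int_M|f|^{p'(m-1)}r^{p's}\dm\big)^{1/p'}}{\int_M|f|^m r^{s-1}\dm}.
\end{equation}
We call $(p,m,s)$ \emph{admissible} if $1<p\le m$, $s\ge1-p$ and $s>1-n$, and \emph{subcritical} if in addition
\[
m=p\qquad\text{or}\qquad p(n+s-1)>m(n-p).
\]
The statement $\Q>0$ is the $L^p$-Hardy inequality for $(m,s)=(p,1-p)$, the generalized uncertainty principle for $m=p$, $s>1-p$, and the generalized CKN inequality for $m>p$. We say that the inequality \emph{fails} if $\Q=0$. The closest earlier results are the following.
\begin{itemize}
\item Li--Zhao \cite[Theorems 1.1--1.3]{LZ}, whose triples are all subcritical, proved that on $(\mathbb B^n,\B,\mathscr L^n)$ the Hardy inequality and the uncertainty principle with $s\le1$ fail, while the CKN inequality holds exactly for $s>2$. On Funk metric spaces the CKN inequality fails for all $s$.
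\item Extending Krist\'aly--Li--Zhao \cite{KLZ}, they also treated the general hypothesis
\begin{equation}\label{LZhyp}
\Ric\ge-(n-1)k^2,\qquad \bS(\nabla r)\ge(n-1)k+\frac{C}{1+r},
\end{equation}
with $C>1$ if $k>0$ and $C\ge n$ if $k=0$. Set
\begin{equation}\label{N}
N:=1-C\quad\text{if }k>0,\qquad N:=n-C\quad\text{if }k=0.
\end{equation}
By \cite[Theorem 1.4]{LZ}, the Hardy inequality, the uncertainty principle with $s\le1$, and the CKN inequality with $s<1-N$ then fail.
\item Li--Xu \cite{LX} recently showed that $s=2$ is the threshold for every forward complete projectively flat metric of zero curvature on a bounded domain. For $s>2$ they proved $\Q\ge(s-2)/(m\lambda)$, where $\lambda$ is the reversibility at the origin, and showed that this is sharp if $\lambda=1$.
\end{itemize}
Thus a finite threshold has been located for explicit flat metrics, while the general criterion is only a sufficient condition for failure. This leaves a natural question:
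\begin{quote}
\textit{Which geometric quantity decides whether these inequalities hold?}
\end{quote}
Our answer involves the weighted volume
\[
V_s(R):=\int_{B_R}r^{s-1}\dm,\qquad s>1-n.
\]
We call $V_s$ \emph{reverse doubling} if there are $c,\delta>0$ with $V_s(R)\ge c(R/\rho)^\delta V_s(\rho)$ for all $0<\rho\le R$. By Lemma \ref{index} there is a number $s_*\in[1-n,+\infty]$ such that
\[
V_s\text{ is reverse doubling}\quad\Longleftrightarrow\quad s>s_*.
\]
For example, $s_*$ equals $1-n$, $2$ and $+\infty$ on the Euclidean, Berwald's and the Funk metric spaces. The first result requires no assumption on curvature or reversibility.

\begin{theorem}\label{nec}
On any $\FMMM$, the following hold for every admissible triple $(p,m,s)$.
\begin{enumerate}[\rm (i)]
\item The property $\Q(p,m,s)>0$ does not depend on $m$, and it persists when $s$ increases.
\item If $s\le s_*$, then $\Q(p,m,s)=0$.
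\item If the triple is subcritical and $\Q=\Q(p,m,s)$, then for some $c=c(p,m,s,\Q)>0$,
\[
V_s(R)\ge c\,(R/\rho)^{m\Q}\,V_s(\rho),\qquad 0<\rho\le R.
\]
In particular,
\begin{equation}\label{brooks}
\Q(p,m,s)\le\frac1m\min\Big\{n+s-1,\ \liminf_{R\to\infty}\frac{\ln V_s(R)}{\ln R}\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

For instance, $\m(M)<\infty$ alone makes every inequality with $s\le1$ fail. Theorem \ref{nec} leads to the optimal form of \cite[Theorem 1.4]{LZ}.

\begin{theorem}\label{curv}
Let $k\ge0$ and $C\in\mathbb R$ be arbitrary, and define $N$ by \eqref{N}. Suppose that an $\FMMM$ satisfies
\begin{equation}\label{hyp}
\Ric\ge-(n-1)k^2,\qquad \liminf_{r\to\infty}r\big[\bS(\nabla r)-(n-1)k\big]\ge C.
\end{equation}
\begin{enumerate}[\rm (i)]
\item For every admissible triple with $s\le1-N$, we have $\Q(p,m,s)=0$.
\item For every subcritical triple with $s>1-N$, we have $\Q(p,m,s)\le(\min\{n,N\}+s-1)/m$.
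\item Both statements are optimal for all $n,k,C$. There is a Cartan--Hadamard $\FMMM$ of constant flag curvature $-k^2$ satisfying \eqref{hyp} on which $\Q(p,m,s)\ge(\min\{n,N\}+s-1)/m$ for all admissible triples. If $C>0$, it can be chosen to satisfy \eqref{LZhyp} on all of $M\setminus\{o\}$.
\end{enumerate}
\end{theorem}

Hence \eqref{hyp} forces the $L^p$-Hardy inequality to fail precisely when $C\ge n-p$ for $k=0$, and $C\ge1-p$ for $k>0$. The endpoint $s=1-N$ is included; on Berwald's metric space it is $s=2$.

Our main result is a converse to Theorem \ref{nec}(ii). It uses the weighted Ricci curvature of effective dimension $0$, recalled in \eqref{RicN}. The condition $\Ric_0\ge0$ is weaker than $\Ric_\ell\ge0$ for any $\ell\in(-\infty,0)\cup[n,\infty]$.

\begin{theorem}\label{main}
Let $(M,F,\m)$ be an $\FMMM$ with $\Ric_0\ge0$. Suppose that for some $\Lambda\ge1$,
\begin{equation}\label{return}
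d_F(x,o)\le\Lambda\,d_F(o,x),\qquad \forall x\in M.
\end{equation}
Then for every admissible triple,
\[
\Q(p,m,s)>0\quad\Longleftrightarrow\quad s>s_*.
\]
\end{theorem}

The threshold therefore depends on neither $p$ nor $m$, and the inequality fails at the threshold itself. Condition \eqref{return} follows from finite reversibility, but it also holds for $\mathsf F$ and $\B$ with $\Lambda=1$. Neither hypothesis can be omitted; see Examples \ref{excurv} and \ref{exreturn}. For the Hardy inequality, reverse doubling was shown to be sufficient by Minerbe \cite{Mi} on Riemannian manifolds of nonnegative Ricci curvature, and by Tewodrose \cite{Te} on doubling spaces with a Poincar\'e inequality. Here we assume neither doubling nor symmetry.

Theorem \ref{main} applies to the models above because every projectively flat metric with the Lebesgue measure satisfies $\Ric_{-1}=-2\bK F^2$. Nonpositive flag curvature thus gives nonnegative weighted Ricci curvature.

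\begin{theorem}\label{proj}
Let $F$ be a forward complete projectively flat metric with $\bK\le0$ on a bounded domain $\Omega\subset\mathbb R^n$. Take $o=\mathbf 0\in\Omega$ and $\m=\mathscr L^n$, and let $(p,m,s)$ be admissible.
\begin{enumerate}[\rm (i)]
\item We have $s_*\ge2$. In particular, $\Q(p,m,s)=0$ for $s\le2$.
\item If $\bS\ge0$, then $\Q(p,m,s)>0$ if and only if $s>s_*$. Every value $s_*\in[2,+\infty]$ occurs for such a metric on $\mathbb B^n$.
\item If $\bK=0$, $s>2$ and $\lambda:=\lambda_F(\mathbf 0)$, then
\begin{equation}\label{flat}
\frac1m\min\Big\{s-2,\frac{n+s-1}{\lambda}\Big\}\le\Q(p,m,s)\le\frac{s-2}{m}.
\end{equation}
Thus $\Q=(s-2)/m$ whenever $(\lambda-1)(s-2)\le n+1$. Moreover, $\Q(p,p,s)\sim s/(p\lambda)$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

Part (iii) shows that the constant $(s-2)/(m\lambda)$ of \cite{LX} is never sharp when $\lambda>1$. We do not determine the exact constant when $(\lambda-1)(s-2)>n+1$.

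A further phenomenon in \cite[Theorem 1.1]{LZ} is the nonlinearity of the Sobolev space. It was first observed in examples by Krist\'aly--Rudas \cite{KR} and Farkas--Krist\'aly--Varga \cite{FKV}, and was studied for projectively flat metrics of constant curvature by Li--Zhao \cite{LZH}. Finite reversibility is known to imply linearity \cite{FKV}. We prove the converse.

\begin{theorem}\label{sob}
Let $(M,F,\m)$ be an $\FMMM$ and $1<p<\infty$. Then $W^{1,p}_0(M,F,\m)$ is a vector space if and only if $\lambda_F(M)<+\infty$.
\end{theorem}

Section \ref{prelim} fixes notation and states the results we quote. Theorems \ref{nec} and \ref{main} are proved in Section \ref{secvol}. Sections \ref{secproj}, \ref{secS} and \ref{secrev} contain the proofs of Theorems \ref{proj}, \ref{curv} and \ref{sob}, respectively.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\le cB$ with $c$ independent of the functions and radii under consideration, and $A\asymp B$ if $A\lesssim B\lesssim A$.

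\subsection{Finsler geometry and optimal transport}
We follow \cite{BCS,LZ}. The co-metric $F^*$ is positively homogeneous and subadditive, and $\xi(y)\le F^*(\xi)F(y)$. We have $F^*(\dd r)=F(\nabla r)=1$ almost everywhere, and each $B_R$ is relatively compact. The reversibility is
\[
\lambda_F(x):=\max_{y\ne0}\frac{F(x,-y)}{F(x,y)}=\max_{\xi\ne0}\frac{F^*(x,-\xi)}{F^*(x,\xi)},\qquad \lambda_F(M):=\sup_{x\in M}\lambda_F(x).
\]
If $\dd\m=\sigma\,\dd x$ locally, the distortion is $\tau(y):=\ln\big(\sqrt{\det g_{ij}(y)}/\sigma\big)$. Let $\gamma_y$ be the geodesic with initial velocity $y$. The first and second derivatives of $\tau(\dot\gamma_y(t))$ at $t=0$ are denoted by $\bS(y)$ and $\dot\bS(y)$. We take the Ricci curvature to be $2$-homogeneous, so $\Ric\ge a$ means $\Ric(y)\ge aF^2(y)$. For $\ell\le0$ the weighted Ricci curvature is (cf.~Ohta \cite{Oh3})
\begin{equation}\label{RicN}
\Ric_\ell:=\Ric+\dot\bS+\frac{\bS^2}{n-\ell}.
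\end{equation}

In polar coordinates $(r,y)$ around $o$, where $F(o,y)=1$ and $r$ is less than the cut value $i_y$, write $\dd\m=\hat\sigma_o(r,y)\,\dd r\,\dd\nu_o(y)$. As $r\to0$ we have $\hat\sigma_o\asymp r^{n-1}$. Hence
\begin{equation}\label{small}
V_s(\rho)\asymp\rho^{n+s-1},\qquad 0<\rho\le1.
\end{equation}
Put $\mathfrak s(r):=\sinh(kr)/k$ if $k>0$, and $\mathfrak s(r):=r$ if $k=0$.

\begin{theorem}[Zhao--Shen \cite{ZS}]\label{comp}
If $\Ric\ge-(n-1)k^2$, then $\hat\sigma_o(r,y)\le e^{-\tau(\dot\gamma_y(r))}\mathfrak s^{n-1}(r)$ for $0<r<i_y$. Equality holds if $\bK\equiv-k^2$.
\end{theorem}

We also need the Finslerian Brenier--McCann theorem, the Jacobian equation and the Jacobian inequality.

\begin{theorem}[Ohta {\cite[Sections 4, 5 and 8]{Oh1}}]\label{ot}
Let $\varrho_0\m$ and $\varrho_1\m$ be probability measures with disjoint compact supports on an $\FMMM$. There is a measurable family of minimal geodesics $\gamma^x:[0,1]\to M$, $\gamma^x(0)=x$, such that $x\mapsto\gamma^x(t)$ pushes $\varrho_0\m$ forward to a measure $\varrho_t\m$, which for $t=1$ is the given one. For each $t\in[0,1]$ and $\varrho_0\m$-a.e.\ $x$,
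\[
\varrho_0(x)=\varrho_t(\gamma^x(t))\,J_x(t),\qquad J_x(t)=e^{\tau(\dot\gamma^x(0))-\tau(\dot\gamma^x(t))}D_x(t)^n,
\]
where $D_x$ is smooth and positive on $[0,1]$, $D_x(0)=1$, and $nD_x''+\Ric(\dot\gamma^x)D_x\le0$.
\end{theorem}

Here $D_x^n$ is the determinant of the matrix of Jacobi fields of the transport, computed with respect to $g_{\dot\gamma^x}$. The next lemma is Ohta's condition $\mathrm{CD}(0,0)$ \cite[Theorem 3.1]{Oh3}. That theorem is stated for manifolds that are also backward complete, so we derive the lemma from Theorem \ref{ot}.

\begin{lemma}\label{density}
If $\Ric_0\ge0$, then $\|\varrho_t\|_\infty\le\max\{\|\varrho_0\|_\infty,\|\varrho_1\|_\infty\}$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
The function $w(t):=e^{\tau(\dot\gamma^x(t))/n}$ satisfies $nw''+\Ric(\dot\gamma^x)w=\Ric_0(\dot\gamma^x)w\ge0$. Therefore
\[
\big(w^2(D_x/w)'\big)'=wD_x''-D_xw''\le0,
\]
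and $D_x/w$ attains its minimum at an endpoint. Thus $J_x(t)\ge\min\{1,J_x(1)\}$, which means $\varrho_t(\gamma^x(t))\le\max\{\varrho_0(x),\varrho_1(\gamma^x(1))\}$.
\end{proof}

\subsection{The functional and the weighted volume}
For an admissible triple we set
\[
\mu:=r^{s-1}\m,\qquad \beta:=s+p-1\ge0,\qquad \alpha:=\frac{\beta}{p-1},\qquad q:=p'(m-1).
\]
The numerator in \eqref{Q} is $\mathcal E(f)^{1/p}\mathcal P(f)^{1/p'}$, where
\begin{equation}\label{EP}
\mathcal E(f):=\int_M r^{p-\beta}F^{*p}(\dd f)\dmu,\qquad \mathcal P(f):=\int_M|f|^q r^\alpha\dmu.
\end{equation}
Since $\mu$ is locally finite, mollification shows that compactly supported Lipschitz functions give the same infimum.

\begin{lemma}\label{index}
The set of $s>1-n$ for which $V_s$ is reverse doubling has the form $(s_*,+\infty)$. If $\m(B_{aR}\setminus B_R)\asymp R^{d}$ for large $R$, with some $a>1$ and $d\in\mathbb R$, then $s_*=1-\min\{n,d\}$.
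\end{lemma}
\begin{proof}
Let $V_s$ be reverse doubling with exponent $\delta$. Then $\delta\le n+s-1$ by \eqref{small}. For $t>-\delta$, a dyadic decomposition gives
\[
V_{s+t}(R)\lesssim\sum_{j\ge0}(2^{-j}R)^tV_s(2^{-j}R)\lesssim R^tV_s(R).
\]
For a large fixed $A$, the set $B_R\setminus B_{R/A}$ carries at least half of $\mu(B_R)$. Hence $V_{s+t}(R)\asymp R^tV_s(R)$, and $V_{s+t}$ is reverse doubling with exponent $\delta+t$. This proves the first claim.

Under the second hypothesis, for large $R$ we have $V_s(R)\asymp R^{d+s-1}$ if $d+s-1>0$, and $V_s(R)\lesssim\ln R$ otherwise. Together with \eqref{small}, this determines $s_*$.
\end{proof}

Our explicit lower bounds come from the usual radial integration by parts (cf.~\cite{HKZ,LiXia,LX}).

\begin{lemma}\label{lower}
Suppose that $i_y=+\infty$ for all $y$, and that for some $h>0$ and all $(r,y)$,
\[
h\max\{1,F(-\nabla r)\}\,W(r,y)\le r^s\hat\sigma_o(r,y),\qquad W(r,y):=\int_0^r t^{s-1}\hat\sigma_o(t,y)\,\dd t.
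\]
Then $\Q(p,m,s)\ge h/m$.
\end{lemma}
\begin{proof}
We have $|\dd f(\nabla r)|\le\max\{1,F(-\nabla r)\}F^*(\dd f)$. Integration by parts on each ray gives
\[
\int_M|f|^m\dmu=-\iint\partial_r(|f|^m)\,W\,\dd r\,\dd\nu_o\le\frac mh\int_M|f|^{m-1}rF^*(\dd f)\dmu.
\]
By H\"older's inequality, the last integral is at most $\mathcal E(f)^{1/p}\mathcal P(f)^{1/p'}$.
\end{proof}

\section{Role of volume growth}\label{secvol}

\subsection{Necessity of reverse doubling}
We test the inequality with dilates of the Euclidean extremal and obtain a differential inequality in the dilation parameter. This method goes back to Ledoux \cite{Le}, and was applied to CKN inequalities under doubling or curvature assumptions by Krist\'aly--Ohta \cite{KO} and Han--Xu \cite{HX}. Truncating the extremal at a fixed radius makes such assumptions unnecessary. The Hardy case is a standard argument in the spirit of Brooks \cite{Br} and Li--Wang \cite{LW}; see also Lansade \cite[Section 5]{La}.

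\begin{lemma}\label{growth}
Let $(p,m,s)$ be admissible and $0<\kappa\le\Q(p,m,s)$. Assume that $m=p$ or $(m-p)\kappa<\beta$. Then there is $c=c(p,m,\beta,\kappa)>0$ such that
\[
V_s(R)\ge c\,(R/\rho)^{m\kappa}V_s(\rho),\qquad 0<\rho\le R.
\]
\end{lemma}
\begin{proof}
The test functions below are nondecreasing functions of $r$, so $F^*(\dd f)=\partial_rf$ a.e.

\smallskip
\textbf{Case 1: $\beta=0$.} Then $m=p$, and we may assume $R\ge2\rho$. Let $U$ be the continuous function that equals $1$ on $[0,\rho]$, equals $(\rho/t)^\kappa$ on $[\rho,R/2]$, is affine on $[R/2,R]$ and vanishes on $[R,\infty)$. Testing with $f=-U(r)$ gives
\[
\kappa^p\int_MU(r)^p\dmu\le\int_M|rU'(r)|^p\dmu.
\]
The contributions of $\{\rho<r<R/2\}$ cancel. Hence $\kappa^pV_s(\rho)\le2^p(2\rho/R)^{p\kappa}V_s(R)$.

\smallskip
\textbf{Case 2: $\beta>0$.} Set
\[
U(t):=e^{-t^\alpha/\alpha}\quad\text{if }m=p,\qquad
U(t):=\Big(1+\frac{m-p}{\beta}\,t^\alpha\Big)^{-\frac{p-1}{m-p}}\quad\text{if }m>p.
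\]
In both cases $-tU'=t^\alpha U^{(m-1)/(p-1)}$, so that
\begin{equation}\label{profile}
t^{-\beta}|tU'|^p=t^\alpha U^q=-tU'U^{m-1}=:G(t).
\end{equation}
The function $G$ is bounded and continuous. The assumption on $\kappa$ gives $A:=\int_1^\infty t^{\kappa-1}U(t)\,\dd t<\infty$.

Fix $R$. For $0<\ell\le R$ put
\[
f_\ell:=-\big(U(r/\ell)-U(R/\ell)\big)_+,\qquad
\Psi(\ell):=\Big(\int_{B_R}U(r/\ell)^m\dmu\Big)^{1/m},\qquad
I(\ell):=\int_{B_R}G(r/\ell)\dmu.
\]
We may use $f_\ell$ as a test function. Indeed, replacing $r$ by $\max\{r,\varepsilon\}$ gives Lipschitz functions of smaller energy that converge uniformly to $f_\ell$. By \eqref{profile},
\[
\mathcal E(f_\ell)=\ell^{-\beta}I(\ell),\qquad \mathcal P(f_\ell)\le\ell^\alpha I(\ell),\qquad \ell\,\Psi^{m-1}\Psi'=I(\ell).
\]
Let $b:=U(R/\ell)V_s(R)^{1/m}$, so that $b\le\Psi(\ell)$. Since $\alpha/p'=\beta/p$, Minkowski's inequality and the convexity of $t^m$ yield
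\[
\ell\,\Psi^{m-1}\Psi'\ge\kappa\int_M|f_\ell|^m\dmu\ge\kappa(\Psi-b)^m\ge\kappa\Psi^{m-1}(\Psi-mb).
\]
It follows that
\[
(\ell^{-\kappa}\Psi)'\ge-m\kappa\,\ell^{-\kappa-1}U(R/\ell)\,V_s(R)^{1/m}.
\]
Integrate over $[\rho,R]$, and use $\Psi(\rho)\ge U(1)V_s(\rho)^{1/m}$ and $\Psi(R)\le V_s(R)^{1/m}$. We obtain
\[
U(1)\,\rho^{-\kappa}V_s(\rho)^{1/m}\le(1+m\kappa A)\,R^{-\kappa}V_s(R)^{1/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
\textbf{(i)} We use Maz'ya's truncation method (cf.~\cite{BCLS}). Suppose that $\kappa:=\Q(p,m_0,s)>0$, and let $m\ge p$. For $f\in C_0^\infty(M)\setminus\{0\}$ and $j\in\mathbb Z$ set
\[
E_j:=\{|f|>2^j\},\qquad f_j:=\operatorname{sgn}(f)\min\{(2^{-j}|f|-1)_+,1\}.
\]
Then $\mathbf 1_{E_{j+1}}\le|f_j|\le\mathbf 1_{E_j}$. As $f_j$ is a nondecreasing function of $f$, we have $F^*(\dd f_j)=2^{-j}F^*(\dd f)\mathbf 1_{E_j\setminus E_{j+1}}$ a.e. The inequality for $f_j$ and Young's inequality give, for every $t_j>0$,
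\[
\kappa\,t_j\,\mu(E_{j+1})\le2^{-jp}\int_{E_j\setminus E_{j+1}}F^{*p}(\dd f)\dm+t_j^{p'}\int_{E_j}r^\alpha\dmu.
\]
Take $t_j=2^{j(m-p)}t$, multiply by $2^{jp}$ and sum over $j$. Since $p+p'(m-p)=q$, we get
\[
4^{-m}\kappa\,t\int_M|f|^m\dmu\le\mathcal E(f)+2t^{p'}\mathcal P(f).
\]
Optimizing in $t>0$ shows that $\Q(p,m,s)>0$.

For the dependence on $s$ we may now take $m=p$. For fixed $f$, the function $H(t):=\ln\int_M|f|^pr^{t-p}\dm$ is smooth and convex on $(p-n,\infty)$. The logarithm of the quotient in \eqref{Q} is $H(p'\beta)/p'-H(\beta)$, up to a term independent of $s$. Its derivative is $H'(p'\beta)-H'(\beta)\ge0$. So $\Q(p,p,s)$ is nondecreasing in $s$.

\smallskip
\textbf{(ii)} If $\Q(p,m,s)>0$, then $\Q(p,p,s)>0$ by (i), and $V_s$ is reverse doubling by Lemma \ref{growth}.

\smallskip
\textbf{(iii)} We may assume $\Q>0$. Letting $\rho\to0$ and using \eqref{small}, we see that every $\kappa$ allowed in Lemma \ref{growth} satisfies $m\kappa\le n+s-1$. If $m=p$, then $\kappa=\Q$ is allowed. If $m>p$, subcriticality reads $(m-p)(n+s-1)/m<\beta$. Were $\Q>(n+s-1)/m$, some $\kappa$ slightly larger than $(n+s-1)/m$ would be allowed, a contradiction. So $\Q\le(n+s-1)/m$, and again $\kappa=\Q$ is allowed. This gives the growth estimate, and \eqref{brooks} follows.
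\end{proof}

\subsection{Sufficiency of reverse doubling}
Lott--Villani \cite{LV} and Rajala \cite{Ra} derived Poincar\'e inequalities from density bounds along optimal transport. We adapt their idea in two ways. We always transport from a sublevel set to a superlevel set, so that $F^*(-\dd f)$ never appears. We also gain a weight that vanishes at $o$, which lets us sum over all scales.

\begin{lemma}\label{poincare}
Assume the hypotheses of Theorem \ref{main}. Let $p>1$, $\eta:=(p-1)/2$ and $L:=\Lambda+2$. If $f\in C^\infty(M)$ and $c$ is a median of $f$ on $B_R$ with respect to $\m$, then
\[
\int_{B_R}|f-c|^p\dm\lesssim R^p\int_{B_{LR}}\Big(\frac rR\Big)^\eta F^{*p}(\dd f)\dm,
\]
with a constant depending only on $p$ and $\Lambda$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} By \eqref{return}, $d_F(x,z)\le(\Lambda+1)\rho$ for all $x,z\in B_\rho$. Let $\gamma:[0,1]\to M$ be a minimal geodesic between two points of $B_R$. Its length is at most $(\Lambda+1)R$, so it lies in $B_{LR}$. Its subarcs are minimal, so for each $\rho$ the part of $\gamma$ in $B_\rho$ has length at most $(\Lambda+1)\rho$. Summing over dyadic annuli, we obtain $\int_\gamma r^{-1/2}\lesssim R^{1/2}$, where $\int_\gamma$ denotes integration with respect to $F$-arclength. For a Borel function $g\ge0$, H\"older's inequality now gives
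\begin{equation}\label{segment}
\Big(\int_\gamma g\Big)^p\le\Big(\int_\gamma r^{-1/2}\Big)^{p-1}\int_\gamma r^\eta g^p\lesssim R^{1+\eta}\int_0^1(r^\eta g^p)(\gamma(t))\,\dd t.
\end{equation}
Note that $1+\eta=p-\eta$.

\smallskip
\textbf{Step 2.} For $a<b$ put $E_0:=B_R\cap\{f\le a\}$ and $E_1:=B_R\cap\{f\ge b\}$. We claim that
\begin{equation}\label{levels}
(b-a)^p\min\{\m(E_0),\m(E_1)\}\lesssim R^{p-\eta}\int_{B_{LR}\cap\{a<f<b\}}r^\eta F^{*p}(\dd f)\dm.
\end{equation}
We may assume that both sets have positive measure. Their closures are compact and disjoint, so Theorem \ref{ot} applies to $\varrho_i=\mathbf 1_{E_i}/\m(E_i)$. Let $g:=F^*(\dd f)\mathbf 1_{B_{LR}\cap\{a<f<b\}}$. For a.e.\ $x\in E_0$, the geodesic $\gamma^x$ runs from $E_0$ to $E_1$. Since $\dd f(\dot\gamma^x)\le F^*(\dd f)F(\dot\gamma^x)$, we have $b-a\le\int_{\gamma^x}g$. Integrating \eqref{segment} against $\varrho_0\m$ yields
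\[
(b-a)^p\lesssim R^{p-\eta}\int_0^1\!\!\int_M r^\eta g^p\varrho_t\dm\,\dd t.
\]
Lemma \ref{density} now gives \eqref{levels}.

\smallskip
\textbf{Step 3.} For $j\in\mathbb Z$, apply \eqref{levels} with $(a,b)=(c+2^{j-1},c+2^j)$ and with $(a,b)=(c-2^j,c-2^{j-1})$. As $c$ is a median, the minimum is $\m(E_1)$ in the first case and $\m(E_0)$ in the second. These intervals are pairwise disjoint, so
\[
\sum_{j\in\mathbb Z}2^{jp}\,\m\big(B_R\cap\{|f-c|\ge2^j\}\big)\lesssim R^{p-\eta}\int_{B_{LR}}r^\eta F^{*p}(\dd f)\dm.
\]
The left side is at least $2^{-p}\int_{B_R}|f-c|^p\dm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nec}(i) and (ii), it suffices to show $\Q(p,p,s)>0$ when $V_s$ is reverse doubling. In this case $M$ is noncompact, and there is $a\ge L$ with $V_s(aR)\ge3V_s(R)$ for all $R>0$. For $j\in\mathbb Z$ set $R_j:=a^j$ and $A_j:=B_{R_j}\setminus B_{R_{j-1}}$. Then $\mu(A_{j+1})\ge2\mu(A_j)$.

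Given $f\in C_0^\infty(M)\setminus\{0\}$, put
\[
x_j:=\|f\|_{L^p(A_j,\mu)},\qquad e_j:=\int_{B_{R_{j+2}}}\Big(\frac r{R_j}\Big)^\eta F^{*p}(\dd f)\dm.
\]
Since $\eta>0$, summing a geometric series gives $\sum_je_j\lesssim\mathcal E(f)$. Let $c_j$ be a median of $f$ on $B_{R_{j+1}}$, and let $\varepsilon_j:=\|f-c_j\|_{L^p(A_j\cup A_{j+1},\mu)}$. On $A_j\cup A_{j+1}$ we have $r\asymp R_j$, so Lemma \ref{poincare} yields $\varepsilon_j^p\lesssim R_j^\beta e_j$. By the triangle inequality,
\[
x_j\le|c_j|\mu(A_j)^{1/p}+\varepsilon_j\le2^{-1/p}|c_j|\mu(A_{j+1})^{1/p}+\varepsilon_j\le2^{-1/p}x_{j+1}+2\varepsilon_j.
\]
Consequently $x_j^p\le\frac34x_{j+1}^p+C_1R_j^\beta e_j$, with $C_1$ independent of $f$ and $j$. Sum over $j\le J$. Since $\sum_jx_j^p<\infty$ and $\beta\ge0$, we obtain $\sum_{j\le J}x_j^p\le3x_{J+1}^p+C_2R_J^\beta\mathcal E(f)$. Thus
\begin{equation}\label{final}
\int_M|f|^p\dmu\le C_2R_J^\beta\,\mathcal E(f)+4\int_{M\setminus B_{R_J}}|f|^p\dmu,\qquad\forall J\in\mathbb Z.
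\end{equation}

If $\beta=0$, letting $J\to\infty$ gives the Hardy inequality. If $\beta>0$, the last integral in \eqref{final} is at most $R_J^{-\alpha}\mathcal P(f)$. Choose $J$ with $R_J^\beta\asymp(\mathcal P(f)/\mathcal E(f))^{1/p'}$. Then the right side of \eqref{final} is $\lesssim\mathcal E(f)^{1/p}\mathcal P(f)^{1/p'}$, as required.
\end{proof}

\begin{example}\label{excurv}
The curvature hypothesis of Theorem \ref{main} cannot be dropped. Give the Euclidean space a smooth radial density $0<w\le1$ that equals $1$ outside the shells $\{4^j\le|x|\le4^j+3\}$, $j\ge1$, and equals $e^{-4^j}$ on $\{4^j+1\le|x|\le4^j+2\}$. Then \eqref{return} holds and $s_*=1-n$. For $f_j:=\min\{1,(4^j+2-|x|)_+\}$, the quotient in \eqref{Q} is at most a constant times $e^{-4^j/p}$ times a power of $4^j$. Hence $\Q=0$ for all admissible triples.
\end{example}

\section{Projectively flat metric spaces}\label{secproj}

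In this section $o=\mathbf 0$ and $\m=\mathscr L^n$.

\subsection{Background of projectively flat metrics}
A metric on a domain $\Omega\subset\mathbb R^n$ is projectively flat if its geodesics are straight. Equivalently, it satisfies Hamel's linear equations $F_{x^ky^l}y^k=F_{x^l}$. The geodesic coefficients are then $G^i=Py^i$, and (cf.~Shen \cite{Sh}, Li--Zhao \cite{LZ})
\begin{equation}\label{P}
P=\frac{F_{x^k}y^k}{2F},\qquad \bK F^2=P^2-P_{x^k}y^k,\qquad \Ric=(n-1)\bK F^2,\qquad \bS=(n+1)P.
\end{equation}
If $F$ is forward complete, the Hopf--Rinow theorem shows that $\Omega$ is convex and that segments are minimal. For the Funk and Hilbert metrics, weighted Ricci curvatures were computed by Ohta \cite{Oh2}. The general case is as follows.

\begin{lemma}\label{projlem}
Let $F$ be projectively flat.
\begin{enumerate}[\rm (i)]
\item We have $\Ric_0\ge\Ric_{-1}=-2\bK F^2$.
\item The function $w(t):=F(x+ty,y)^{-1/2}$ satisfies $w'=-Pw$ and $w''=\bK F^2w$.
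\item If $F$ is forward complete and $\bS\ge0$, then \eqref{return} holds with $\Lambda=\lambda_F(\mathbf 0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{P} and the homogeneity of $P$,
\[
\dot\bS=(n+1)(P_{x^k}y^k-2P^2)=-(n+1)(\bK F^2+P^2).
\]
Substitution into \eqref{RicN} gives (i). Part (ii) restates the first two formulas of \eqref{P}. If $\bS\ge0$, then $F(tx,x)$ is nondecreasing and $F(tx,-x)$ is nonincreasing in $t$. Hence
\[
d_F(x,\mathbf 0)\le F(\mathbf 0,-x)\le\lambda_F(\mathbf 0)F(\mathbf 0,x)\le\lambda_F(\mathbf 0)\,r(x).\qedhere
\]
\end{proof}

Our examples are averages of dilates of Berwald's metric.

\begin{lemma}\label{average}
Let $\omega\ne0$ be a finite positive Borel measure on $[-1,1]$. Then
\[
F_\omega(x,y):=\int\B(tx,y)\,\dd\omega(t)
\]
is a projectively flat Finsler metric on $\mathbb B^n$ with $\bK\le0$, and
\begin{equation}\label{romega}
r(x)=\int\frac{|x|}{1-t|x|}\,\dd\omega(t).
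\end{equation}
It is forward complete if $\int(1-t)^{-1}\dd\omega=\infty$. If $\omega$ is supported in $[0,1]$, then $\bS\ge0$ and $F_\omega(-\nabla r)\le1$.
\end{lemma}
\begin{proof}
Note that $\B(-x,y)=\B(x,-y)$. So each $\B(tx,y)$ is either Euclidean, or a rescaled restriction of $\B$ or of its reverse metric. It is therefore flat and projectively flat, and segments minimize its length. It has $P\ge0$ if $t\ge0$, since the projective factor of $\B$ is $\mathsf F$.

Integration in $t$ preserves Hamel's equations, the sign of $F_{x^k}y^k$, the minimality of segments, and the positivity of $(F_{y^iy^j})$ transversally to $y$. By Lemma \ref{projlem}(ii), $\bK\le0$ means that $3(g')^2\le2gg''$ for all functions $g(u)=F(x+uy,y)$. This is preserved as well, by the Cauchy--Schwarz inequality.

Finally, $\B(tx,\pm x)=|x|(1\mp t|x|)^{-2}$. This gives \eqref{romega} and the bound for $F_\omega(-\nabla r)$. If $\int(1-t)^{-1}\dd\omega=\infty$, then $r$ is proper, so $F_\omega$ is forward complete.
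\end{proof}

\subsection{Thresholds and best constants}

\begin{proof}[Proof of Theorem \ref{proj}]
Let $\psi:=F(\mathbf 0,\cdot)$, and let $\phi$ be the gauge function of the convex set $\Omega$, so that $\Omega=\{\phi<1\}$.

\smallskip
\textbf{(i)} By Lemma \ref{projlem}(ii), $w(t)=F(ty,y)^{-1/2}$ is positive and concave on $[0,1/\phi(y))$. Hence $w(t)\ge w(0)(1-t\phi(y))$, and integration gives $r\le\psi/(1-\phi)$. Since $\psi$ is bounded on $\Omega$, we get $\m(\{r>t\})\lesssim1/(1+t)$. Therefore
\[
V_2(R)\le\int_0^R\m(\{r>t\})\,\dd t\lesssim\ln(1+R).
\]
So $V_2$ is not reverse doubling, that is, $s_*\ge2$. Now apply Theorem \ref{nec}(ii).

\smallskip
\textbf{(ii)} The equivalence follows from Lemma \ref{projlem} and Theorem \ref{main}. For the examples we use Lemmas \ref{average} and \ref{index}. The Dirac mass at $1$ gives $r=|x|/(1-|x|)$ and $s_*=2$. The Lebesgue measure on $[0,1]$ gives $r=-\ln(1-|x|)$; then every $V_s$ is bounded and $s_*=+\infty$. For $0<\theta<1$, let $\dd\omega_\theta:=(1-t)^{-\theta}\dd t$ on $[0,1]$. By \eqref{romega}, $r\asymp(1-|x|)^{-\theta}$ near $\partial\mathbb B^n$. Thus $\m(\{r\ge R\})\asymp R^{-1/\theta}$ for large $R$, and $s_*=1+1/\theta$.

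\smallskip
\textbf{(iii)} Now $w$ is affine on the whole chord through $\mathbf 0$. By forward completeness it vanishes at $t=1/\phi(y)$. Applying this to $y$ and $-y$, we find
\[
F(ty,y)=\frac{\psi(y)}{(1-t\phi(y))^2},\qquad F(ty,-y)=\frac{\psi(-y)}{(1+t\phi(-y))^2}.
\]
Let $\psi(y)=1$ and $a:=\phi(y)$. On the ray $x=ty$ we have $t=r/(1+ar)$ and $\nabla r=(1+ar)^{-2}y$. Hence
\begin{equation}\label{flatdata}
F(-\nabla r)\le\frac{\lambda}{(1+ar)^2},\qquad \hat\sigma_o(r,y)=\frac{c(y)\,r^{n-1}}{(1+ar)^{n+1}},
\end{equation}
where $c(y)$ is positive and continuous. Differentiation gives
\begin{align*}
\partial_r\big(r^s\hat\sigma_o\big)&=\Big(s-2+\frac{n+1}{1+ar}\Big)r^{s-1}\hat\sigma_o,\\
\partial_r\big((1+ar)^2r^s\hat\sigma_o\big)&=(1+ar)(n+s-1+sar)\,r^{s-1}\hat\sigma_o.
\end{align*}
With $W$ as in Lemma \ref{lower}, it follows that $(s-2)W\le r^s\hat\sigma_o$ and $(n+s-1)W\le(1+ar)^2r^s\hat\sigma_o$. That lemma and \eqref{flatdata} give the lower bound in \eqref{flat}.

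By \eqref{flatdata}, $V_s(R)\asymp R^{s-2}$ for large $R$. Also $(m-p)(s-2)/m<\beta$. If $\Q>(s-2)/m$, then Lemma \ref{growth} would apply with some $\kappa>(s-2)/m$ and contradict this growth rate. This proves the upper bound.

It remains to show $\limsup_{s\to\infty}\Q(p,p,s)/s\le1/(p\lambda)$. Fix $b>1/\lambda$. The function $\phi=P(\mathbf 0,\cdot)$ is smooth off the origin, and $r=\psi/(1-\phi)$. So $\dd r|_{ty}\to\dd\psi|_y$ as $t\to0^+$. The covectors $\dd\psi|_y$ fill the unit sphere of $\psi^*$. Hence $F^*(-\dd r)<b$ near some point $x_0\ne\mathbf 0$. Take a smooth $\chi\ge0$ with compact support in this neighbourhood, away from $\mathbf 0$, and with $\chi(x_0)>0$. Put
\[
\rho:=r(x_0),\qquad z:=(r/\rho)^\alpha,\qquad f:=\chi e^{-z},\qquad T(\vartheta):=\int_\Omega\chi^pe^{-pz}z^\vartheta r^{-p}\,\dd x.
\]
Use $z$ as the radial variable. For fixed $\vartheta>0$, dominated convergence gives $\alpha T(\vartheta)\to c_0\Gamma(\vartheta)p^{-\vartheta}$ as $s\to\infty$, with $c_0>0$ independent of $\vartheta$. Moreover,
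\[
\mathcal E(f)^{1/p}\le b\alpha T(p)^{1/p}+O(1),\qquad \mathcal P(f)=\rho^{p\alpha}T(p),\qquad \int_\Omega f^p\dmu=\rho^\beta T(p-1).
\]
Since $\alpha T(p)^{1/p}\to\infty$, we obtain $\Q(p,p,s)\le(1+o(1))\,b\alpha T(p)/T(p-1)=(1+o(1))\,bs/p$. Letting $b\to1/\lambda$ completes the proof.
\end{proof}

\begin{remark}
Li--Xu \cite{LX} also allow the weights $r^{bps}$ and $r^{(1-b)p's}$, $0\le b<1$, in the two factors of the numerator. This amounts to taking $\beta=s+p-1-bps$ in \eqref{EP}. The proofs of Lemmas \ref{lower} and \ref{growth} do not use the relation between $\beta$ and $s$. So \eqref{flat} holds for their functional whenever $m\beta>(m-p)(s-2)$. Their sharpness result assumes $\lambda=1$ and $m\beta>(m-p)(s+p-3)$.
\end{remark}

\begin{example}\label{exreturn}
Condition \eqref{return} cannot be dropped from Theorem \ref{main}. For $0<\theta<1$ let $F(x,y):=F_{\omega_\theta}(x,y)+\B(x,-y)$. By Lemmas \ref{average} and \ref{projlem}, $F$ is forward complete and $\Ric_0\ge0$. With $\delta:=1-|x|$, we still have $r\asymp\delta^{-\theta}$ near the boundary, so $s_*=1+1/\theta$. On the other hand, $F^*(\dd\delta)\le\B^*(\dd|x|)=\delta^2$. For $s>s_*$ and $f:=\min\{1,(\delta/\varepsilon-1)_+\}$, this gives, as $\varepsilon\to0$,
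\[
\mathcal E(f)^{1/p}\lesssim\varepsilon^{1+1/p},\qquad \mathcal P(f)^{1/p'}\asymp\varepsilon^{1/p'-\theta s},\qquad \int f^m\dmu\asymp\varepsilon^{1-\theta(s-1)}.
\]
The quotient is $O(\varepsilon^{1-\theta})$. Hence $\Q=0$, although $s>s_*$.
\end{example}

\section{The optimal $S$-curvature condition}\label{secS}

\begin{proof}[Proof of Theorem \ref{curv}]
\textbf{(i)--(ii)} Let $\varepsilon>0$. The distortion is bounded over compact subsets of $M$. Integrating \eqref{hyp} along $\gamma_y$, we therefore get
\[
\tau(\dot\gamma_y(r))\ge(n-1)kr+(C-\varepsilon)\ln r-c_\varepsilon,\qquad 1\le r<i_y.
\]
By Theorem \ref{comp}, $\hat\sigma_o(r,y)\lesssim r^{N-1+\varepsilon}$ in this range. Since $\varepsilon$ is arbitrary,
\[
\limsup_{R\to\infty}\frac{\ln V_s(R)}{\ln R}\le\max\{0,N+s-1\}.
\]
If $s\le1-N$, then $V_s$ is not reverse doubling, and (i) follows from Theorem \ref{nec}(ii). Part (ii) follows from \eqref{brooks}.

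\smallskip
\textbf{(iii)} On a Cartan--Hadamard manifold with $\bK\equiv-k^2$, Theorem \ref{comp} gives
\begin{equation}\label{lap}
r\,\partial_r\ln\hat\sigma_o=(n-1)\,r\Big(\frac{\mathfrak s'}{\mathfrak s}-k\Big)-r\big[\bS(\nabla r)-(n-1)k\big].
\end{equation}
The first term on the right equals $n-1$ if $k=0$. If $k>0$, it is positive and tends to $0$ at infinity. It suffices to construct examples with
\begin{equation}\label{goal}
F(-\nabla r)\le1,\qquad r\,\partial_r\ln\hat\sigma_o\ge\min\{n,N\}-1.
\end{equation}
Indeed, $h:=\min\{n,N\}+s-1$ then satisfies $\partial_r(r^s\hat\sigma_o)\ge hr^{s-1}\hat\sigma_o$, and Lemma \ref{lower} applies whenever $h>0$.

For arbitrary $C$, take the simply connected Riemannian space form of curvature $-k^2$. Multiply its volume by the smooth function $(r/\mathfrak s(r))^{n-1}(1+r^2)^{(N-n)/2}$. Then
\[
r\,\partial_r\ln\hat\sigma_o=n-1+(N-n)\frac{r^2}{1+r^2}.
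\]
This gives \eqref{goal}, and \eqref{hyp} follows from \eqref{lap}.

Now let $C>0$. For small $\varepsilon>0$, set $F:=\varepsilon\B$ if $k=0$. If $k>0$, set
\[
F(x,y):=\frac1{2k}\int_{1-\varepsilon}^1\B(tx,y)\,\dd t=\frac1{2k}\Big\{\mathsf F(x,y)-(1-\varepsilon)\mathsf F\big((1-\varepsilon)x,y\big)\Big\},
\]
where we used $\partial_t[t\mathsf F(tx,y)]=\B(tx,y)$. The latter metric is due to Shen \cite[Section 5]{Sh}, who showed that it has $\bK\equiv-k^2$. By Lemma \ref{average}, in both cases $F$ is a forward complete Finsler metric on $\mathbb B^n$ with $F(-\nabla r)\le1$.

By rotational symmetry, the $S$-curvature of $\mathscr L^n$ in the direction $\nabla r$ is a function $S_0(r)$. By \eqref{P}, its limit at $r=0$ is $(n+1)/\varepsilon$ if $k=0$, and $(n+1)k(2-\varepsilon)/\varepsilon$ if $k>0$. Fix $\varepsilon$ so that this limit exceeds $(n-1)k+C$. Then there is a smooth function $S_1$ on $(0,\infty)$, equal to $S_0$ near $0$, such that
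\[
\frac C{1+r}\le S_1(r)-(n-1)k\le\frac Cr,\qquad\forall r>0.
\]
The measure $\m:=\exp\big(-\int_0^r(S_1-S_0)\,\dd t\big)\mathscr L^n$ is smooth, and its $S$-curvature satisfies $\bS(\nabla r)=S_1(r)$. The left inequality gives \eqref{LZhyp}. The right inequality and \eqref{lap} give \eqref{goal}.
\end{proof}

\section{Role of reversibility}\label{secrev}

As in \cite{LZ}, put $\|u\|:=\|u\|_{L^p(\m)}+\|F^*(\dd u)\|_{L^p(\m)}$. The space $W^{1,p}_0(M,F,\m)$ consists of all $u\in W^{1,p}_{\rm loc}(M)$ such that $\|u-u_j\|\to0$ for some sequence $(u_j)\subset C_0^\infty(M)$. By the triangle inequality, its elements satisfy $\|u\|<\infty$. The next lemma uses the sawtooth functions familiar from the calculus of variations.

\begin{lemma}\label{saw}
Let $p>1$, let $O$ be a neighbourhood of $x\in M$, and set $\lambda:=\lambda_F(x)$. There is $v\in C_0^\infty(O)$ with $\|F^*(-\dd v)\|_{L^p}=1$ and $\|v\|\le9/\lambda$.
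\end{lemma}
\begin{proof}
Choose $\xi\in T_x^*M$ with $F^*(\xi)=1$ and $F^*(-\xi)=\lambda$, and a local coordinate function $h$ with $\dd h|_x=\xi$. After shrinking $O$, we have $F^*(\dd h)\le2$ and $\lambda/2\le F^*(-\dd h)\le2\lambda$ on $O$. Fix $\chi\in C_0^\infty(O)$ with $\chi\ge0$ and $\int\chi^p\dm=1$.

Set $t:=\lambda^{-p'}$ and $\vartheta:=t/(1+t)$, so that $(1-\vartheta)t=\vartheta$ and $t^{p-1}\lambda^p=1$. Let $\zeta$ be a continuous $1$-periodic function with slope $1$ on $(0,\vartheta)$ and slope $-t$ on $(\vartheta,1)$. The functions $v_\varepsilon:=\varepsilon\chi\,\zeta(h/\varepsilon)$ tend to $0$ uniformly, and $\dd v_\varepsilon=\chi\,\zeta'(h/\varepsilon)\,\dd h+O(\varepsilon)$. Averaging over the period gives
\[
\lim_{\varepsilon\to0}\int_MF^{*p}(\pm\dd v_\varepsilon)\dm=\int_M\chi^p\big[\vartheta F^{*p}(\pm\dd h)+(1-\vartheta)t^pF^{*p}(\mp\dd h)\big]\dm.
\]
For the upper sign this is at most $2^p\vartheta(1+t^{p-1}\lambda^p)\le4^p\vartheta$. For the lower sign it is at least $(\lambda/2)^p\vartheta$. Hence $\|v_\varepsilon\|<(9/\lambda)\|F^*(-\dd v_\varepsilon)\|_{L^p}$ for small $\varepsilon$. Mollifying $v_\varepsilon$ and multiplying by a positive constant gives $v$.
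\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
The space $W_0^{1,p}$ is closed under sums and nonnegative multiples. If $\lambda_F(M)<\infty$, then $\|-u\|\le\lambda_F(M)\|u\|$ for all $u$, so it is a vector space.

Suppose that $\lambda_F(M)=\infty$, and choose distinct points $x_j$ with $\lambda_F(x_j)\ge2^j$. As $\lambda_F(\cdot)$ is continuous, these points have no accumulation point. So they have pairwise disjoint neighbourhoods $O_j$ forming a locally finite family. Let $v_j\in C_0^\infty(O_j)$ be given by Lemma \ref{saw}, and set $u:=\sum_jv_j\in C^\infty(M)$. Then
\[
\Big\|u-\sum_{j\le J}v_j\Big\|\le9\sum_{j>J}2^{-j}\to0,\qquad \int_MF^{*p}(-\dd u)\dm=\sum_j1=+\infty.
\]
Thus $u\in W_0^{1,p}(M,F,\m)$, while $-u\notin W_0^{1,p}(M,F,\m)$.
\end{proof}

\begin{remark}
Theorem \ref{sob} is false for $p=1$. On $(\mathbb R^n,\mathscr L^n)$ let $F^*(x,\xi):=|\xi|+\xi(X)$, where $X:=\tanh(x_2)\,\partial_{x_1}$. This Randers metric is complete, since $F\ge|\cdot|/2$, and it has infinite reversibility. Let $u\in W^{1,1}_{\rm loc}\cap L^1$, and let $\chi_R\uparrow1$ be cut-off functions with $|\dd\chi_R|\le1/R$. As $X$ is divergence free,
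\[
\int\chi_RF^*(\dd u)\,\dd x=\int\chi_R|\dd u|\,\dd x-\int u\,\dd\chi_R(X)\,\dd x.
\]
Letting $R\to\infty$ gives $\int F^*(\dd u)\,\dd x=\int|\dd u|\,\dd x$. Hence $W_0^{1,1}(\mathbb R^n,F,\mathscr L^n)$ is the vector space $W^{1,1}(\mathbb R^n)$.
\end{remark}

\end{document}
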